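\documentclass{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\PPP{\mathcal{P}}
\def\bfP{\mathbf{P}}
\def\bfQ{\mathbf{Q}}
\def\ud{{\rm d}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}

\begin{document}
\begin{frontmatter}

\title{Detecting Polynomial Parametrizations\\ of Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complex algebraic surfaces can be parametrized by polynomials. This happens exactly when two general points of the surface lie on a polynomial curve. We give an algorithm that decides the question and computes a parametrization, with no assumption on singularities or base points. We also decide whether the parametrization can be chosen proper, except in one explicitly described configuration. The obstruction that we find is not stable: there is a surface $X$ with no proper polynomial parametrization such that $X\times\CC$ has one.
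\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}
\noindent Among all parametric representations of a shape, the polynomial ones have a special place in Computer Aided Geometric Design. They underlie the B\'ezier and B-spline forms, they can be evaluated without division, and they have no poles. One would therefore like to recognize the curves and surfaces that admit them.

For curves the answer is classical. A curve has a polynomial parametrization if and only if it is rational and has one place at infinity \cite{Abhyankar}. The condition can be tested efficiently, and the parametrization can always be chosen \emph{proper}, i.e., birational \cite{MC, SWPD}.

For surfaces, the existence of a \emph{rational} parametrization is decided by Castelnuovo's criterion, and Schicho \cite{Schicho} showed how to compute one. Polynomial parametrizations are understood only for special classes. P\'erez-D\'iaz and Sendra \cite{PS} find the proper ones without base points, under a transversality hypothesis on the input. Bizzarri, L\'avi\v{c}ka, Sendra and Vr\v{s}ek \cite{BLSV} treat quadrics and surfaces of revolution, and record that it is not known which surfaces have polynomial parametrizations \cite[\S 2]{BLSV}.

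In the theory of open algebraic surfaces, two weaker properties have been studied. Buzzard and Lu \cite{BL} consider domination by $\CC^2$ through holomorphic maps, which may be transcendental. Zhu \cite{Zhu} characterizes the smooth surfaces on which two general points are joined by an image of the affine line. His paper is the closest to ours. The list of multiplicities and the base change in Section \ref{sec:construction} appear in \cite[\S 3]{Zhu}, where they are combined with strong approximation to produce curves.

Here the input is an arbitrary irreducible surface $X\subset\CC^n$. We want to (1) decide whether $X$ has a polynomial parametrization and compute one, and (2) decide whether it has a proper one. Theorem \ref{thm:main} solves (1) completely, by extending Zhu's construction from curves to a polynomial map of the plane and making every step effective. Theorem \ref{thm:proper} solves (2) outside one configuration, which we leave open. It also yields Theorem \ref{thm:stable}, a polynomial counterpart in dimension two of the stably rational, irrational threefolds of \cite{BCSS}.

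Our method compares the unknown parametrization with an auxiliary one that is polynomial in just one of the two parameters. The latter assigns a multiplicity to each value of the other parameter, and (1) depends only on these numbers. For (2), two proper parametrizations differ by a Cremona transformation. We rule this transformation out by constructing a pluricanonical form on the projective plane with too few poles, in the spirit of the Noether--Fano inequality and its logarithmic versions \cite{BM}.

\section{Cylinders and their multiple points}\label{sec:generalities}
\noindent In what follows $X\subset\CC^n$ is an irreducible algebraic surface, possibly singular. In algorithmic statements, all data have coefficients in $\overline{\QQ}$. A \emph{polynomial parametrization} of $X$ is a dominant polynomial map $\CC^2\to X$, and $X$ is \emph{polynomial} if it has one. The \emph{index} of a parametrization is the number of preimages of a general point. A \emph{polynomial curve} on $X$ is the image of a nonconstant polynomial map $\CC\to X$.

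A \emph{cylinder} on $X$ is a proper parametrization of the form
\begin{equation}\label{eq:cylinder}
\bfP(t,w)=\big(P_1(t,w),\ldots,P_n(t,w)\big),\qquad P_i\in\CC(t)[w].
\end{equation}
It identifies the function field of $X$ with $\CC(t,w)$.

Let $Y$ be a resolution of the projective closure of $X$ such that the reduced preimage $D$ of the hyperplane at infinity has simple normal crossings. Since $D$ is the support of a nef and big divisor, it is connected by the Hodge index theorem. The \emph{logarithmic plurigenera} are the numbers
\[ \bar p_m=h^0\big(Y,m(K_Y+D)\big),\qquad m\geq 1. \]
We need the following theorem of Fujita, Miyanishi, Sugie and Russell; see \cite{Russell} and \cite[Ch.~2, Theorem 2.1.1]{Miyanishi}.

\begin{theorem}\label{thm:FMS}
Over an algebraically closed field of characteristic zero, let $Y$ be a smooth projective rational surface and $D\neq0$ a connected simple normal crossing divisor. If $\bar p_m=0$ for all $m\geq1$, then $Y\setminus D$ has an open subset isomorphic to $T\times\mathbb{A}^1$, with $T$ a curve.
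\end{theorem}

It has the following standard consequence.

\begin{proposition}\label{prop:cylinder}
If $X$ is rational, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a cylinder;
\item[(ii)] there is a dominant morphism $T\times\CC\to X$, with $T$ a smooth curve;
\item[(iii)] $\bar p_m=0$ for all $m\geq 1$.
\end{itemize}
If these hold and $X$ is defined over $\overline{\QQ}$, then $X$ has a cylinder over $\overline{\QQ}$.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii): Remove from the $t$-line the poles of the coefficients of $\bfP$.

(ii) $\Rightarrow$ (iii): After deleting finitely many points of $T$, the map induces a dominant morphism $T\times\PP^1\to Y$, and the preimage of $D$ lies in $H:=T\times\{\infty\}$. Pullback embeds the sections of $m(K_Y+D)$ into those of $m(K_{T\times\PP^1}+H)$. The latter divisor has degree $-m$ on each fiber $\PP^1$, so it has no nonzero sections.

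(iii) $\Rightarrow$ (i): Apply Theorem \ref{thm:FMS}, over $\CC$ or over $\overline{\QQ}$. The curve $T$ is rational because $X$ is. The coordinate functions of $X$ are regular on $Y\setminus D$, hence on $T\times\mathbb{A}^1$, so they take the form \eqref{eq:cylinder}.
\end{proof}

Fix a cylinder $\bfP$ and a point $b\in\PP^1$. Put $\tau=t-b$, or $\tau=1/t$ if $b=\infty$. Let $\PPP=\bigcup_m\CC((\tau^{1/m}))$ be the algebraically closed field of Puiseux series, with $\ord\tau=1$. The series along which $\bfP$ stays finite form the set
\[ \Sigma_b:=\{\xi\in\PPP:\ \ord P_i(t,\xi)\geq0\ \text{ for } i=1,\ldots,n\}. \]
The \emph{multiplicity} $m_b$ is the least $m$ such that $\Sigma_b$ meets $\CC((\tau^{1/m}))$, and $m_b=\infty$ if $\Sigma_b$ is empty. It does not depend on the local parameter $\tau$, and it is a parametric version of the fiber multiplicity of Campana \cite{Campana}. We call $b$ a \emph{multiple point} if $m_b\geq2$. If no coefficient of $\bfP$ has a pole at $b$, then $0\in\Sigma_b$ and $m_b=1$. Hence we can define
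\begin{equation}\label{eq:chi}
\chi(\bfP):=2-\sum_{b\in\PP^1}\Big(1-\frac1{m_b}\Big).
\end{equation}

A \emph{disc} is a set $B(\xi,\beta)=\{\xi'\in\PPP:\ord(\xi'-\xi)\geq\beta\}$ with $\beta\in\QQ$. We say that a multiple point $b$ is \emph{shallow} if $\Sigma_b$ contains a disc
\begin{equation}\label{eq:shallow}
B\Big(\xi_0+c\tau^e,\ e+\frac1p\Big),\qquad \xi_0\in\CC((\tau)),\quad c\in\CC\setminus\{0\},
\end{equation}
where $e$ is a rational number with denominator $p\geq2$ in lowest terms. In particular, a point with $m_b=\infty$ is not shallow.

\begin{lemma}\label{lem:discs}
The set $\Sigma_b$ is a finite union of discs. One can compute these discs and $m_b$, and decide whether $b$ is shallow.
\end{lemma}

\begin{proof}
If $P_i$ does not involve $w$, the condition $\ord P_i\geq0$ holds for all $\xi$ or for none. Otherwise write $P_i=a\prod_j(w-\zeta_j)$ over $\PPP$. Given $\xi$, let $\zeta$ be a root maximizing $\beta=\ord(\xi-\zeta)$. Then
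\[ \ord P_i(t,\xi)=\ord a+\sum_j\min\big\{\beta,\ \ord(\zeta-\zeta_j)\big\}, \]
and for any other choice of the root $\zeta$ the same formula holds with $\geq$. The right side is a strictly increasing piecewise linear function of $\beta$, with a rational zero $\beta_\zeta$. So the condition $\ord P_i\geq 0$ defines the union of the discs $B(\zeta,\beta_\zeta)$, which the Newton--Puiseux algorithm computes. Two discs are nested or disjoint, so the intersection over $i$ is again a finite union of discs.

Write each disc as $B(\xi,\beta)$, where $\xi$ only has exponents less than $\beta$. Every element of the disc begins with $\xi$. Hence $m_b$ is the minimum, over the discs, of the least common denominator of the exponents of $\xi$.

Finally, a disc strictly contained in $B(\xi,\beta)$ contains at most one of the series $\xi+\theta\tau^\beta$, $\theta\in\CC$. So a disc contained in a finite union of discs lies in one of them. It follows that a multiple point is shallow if and only if, for one of the computed discs, $\xi$ has exactly one nonintegral exponent $e$ and $\beta\leq e+1/p$, with $p$ the denominator of $e$.
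\end{proof}

\section{Determining polynomial parametrizations}\label{sec:determine}
\noindent Our main result is the following. Its proof occupies Sections \ref{sec:necessity}--\ref{sec:algorithm}.

\begin{theorem}\label{thm:main}
For an irreducible surface $X\subset\CC^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is polynomial;
\item[(ii)] two general points of $X$ lie on a polynomial curve on $X$;
\item[(iii)] $X$ has a cylinder, and every cylinder $\bfP$ on $X$ satisfies $\chi(\bfP)>0$;
\item[(iv)] $X$ has a cylinder $\bfP$ with $\chi(\bfP)>0$.
\end{itemize}
Moreover, there is an algorithm that decides these conditions and, when they hold, returns a polynomial parametrization.
\end{theorem}

The implication (iii) $\Rightarrow$ (iv) is trivial. For (i) $\Rightarrow$ (ii), note that the image of a polynomial parametrization contains a dense open set, and take the images of lines.

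\subsection{Necessity of the condition $\chi>0$}\label{sec:necessity}
\noindent We prove (ii) $\Rightarrow$ (iii). By (ii), $X$ is a rationally connected surface, hence rational. The nonconstant polynomial maps $\CC\to X$ of any fixed degree form finitely many irreducible algebraic families $V$. Since $\CC$ is uncountable, one of the evaluation maps $V\times\CC\to X$ is dominant. At a general point its differential is surjective, and nonzero along the factor $\CC$. Its restriction to $T\times\CC$ is therefore dominant for a suitable smooth curve $T\subset V$. By Proposition \ref{prop:cylinder}, $X$ has a cylinder.

Let $\bfP$ be any cylinder, and let $\gamma(s)$ parametrize a polynomial curve through two general points. The functions $t,w$ are regular at these points, and $t$ takes different values there. Thus
\[ \gamma(s)=\bfP\big(\varphi(s),\omega(s)\big),\qquad \varphi,\omega\in\CC(s), \]
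where $\varphi$ has degree $\delta\geq1$.

Suppose that $s_0\in\CC$ is mapped by $\varphi$ to $b$, with ramification index $k$. Then $\CC((s-s_0))=\CC((\tau^{1/k}))$. The expansion of $\omega$ at $s_0$ lies in $\Sigma_b$, because $\gamma$ has no pole there. Hence $k\geq m_b$, and $b$ has at most $\delta/m_b$ preimages in $\CC$. Allowing for the single point $s=\infty$, the Riemann--Hurwitz formula gives
\[ 2\delta-2\ \geq\sum_{m_b\geq2}\big(\delta-\#\varphi^{-1}(b)\big)\ \geq\ \delta\big(2-\chi(\bfP)\big)-1. \]
Therefore $\chi(\bfP)\geq1/\delta>0$.

\subsection{Construction of the parametrization}\label{sec:construction}
\noindent We prove (iv) $\Rightarrow$ (i). We first choose a nonconstant $\varphi\in\CC(s)$ such that
\begin{equation}\label{eq:ramification}
\text{the ramification index of $\varphi$ at every $s_0\in\CC$ equals $m_{\varphi(s_0)}$.}
\end{equation}
Each multiple point contributes at least $1/2$ to the sum in \eqref{eq:chi}, so there are at most three of them. As in \cite[\S 3]{Zhu}, we distinguish two cases.

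\begin{itemize}
\item[(a)] There are at most two multiple points. Since $\chi(\bfP)>0$, at most one has infinite multiplicity. After a M\"obius transformation of $t$ they lie in $\{0,\infty\}$, with $m_0\leq m_\infty$. Take $\varphi(s)=s^{m_0}$.
\item[(b)] There are three multiple points. The reciprocals of their multiplicities have sum greater than one, so the multiplicities are $(2,2,m)$ with $m$ finite, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Take for $\varphi$ the quotient map of $\PP^1$ by the dihedral, tetrahedral, octahedral or icosahedral group, followed by the M\"obius transformation that sends its branch points to the corresponding multiple points.
\end{itemize}

Let $E\subset\CC$ be the finite set of poles of the coefficients of $\bfP(\varphi(s),w)$. Let $s_0\in E$ and $b=\varphi(s_0)$. By \eqref{eq:ramification} we have $\CC((s-s_0))=\CC((\tau^{1/m_b}))$. By Lemma~\ref{lem:discs}, $\Sigma_b$ contains a disc $B(\xi_{s_0},\beta_{s_0})$ with $\xi_{s_0}$ in this field. Choose an integer $N\geq0$ with $N\geq m_{\varphi(s_0)}\beta_{s_0}$ for all $s_0\in E$.

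By the Chinese Remainder Theorem there is an $a\in\CC(s)$, without poles in $\CC\setminus E$, such that $a-\xi_{s_0}$ vanishes to order at least $N$ in $s-s_0$ for each $s_0\in E$. Define
\begin{equation}\label{eq:Q}
\bfQ(s,v):=\bfP\Big(\varphi(s),\ a(s)+v\prod_{s_0\in E}(s-s_0)^N\Big)\in\CC(s)[v]^n.
\end{equation}
The coefficients of $\bfQ$ have no poles in $\CC\setminus E$. Let $s_0\in E$. For each value $v\in\CC$, the second argument in \eqref{eq:Q} lies in $B(\xi_{s_0},\beta_{s_0})$, so $\bfQ(s,v)$ has no pole at $s_0$. By interpolation in $v$, neither do the coefficients of $\bfQ$. Hence $\bfQ\in\CC[s,v]^n$. Since $\bfP$ is proper, $\bfQ$ is a polynomial parametrization of $X$ of index $\deg\varphi$.

\subsection{The algorithm}\label{sec:algorithm}
\noindent Let $X$ be given by equations. A parametric input is first converted to this form by elimination.

\begin{enumerate}
\item Compute $(Y,D)$ by constructive resolution \cite{Villamayor}. Sheaf cohomology on $Y$ is computable \cite{Smith}, so Castelnuovo's criterion decides whether $X$ is rational. If it is not, then $X$ is not polynomial.
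\item Enumerate the countable set $\overline{\QQ}(t)[w]^n$. For $m=1,2,\ldots$, compute $\bar p_m$, and test by elimination whether the $m$-th element of the enumeration is a proper parametrization of $X$. If $\bar p_m\neq0$, then $X$ is not polynomial. If a cylinder $\bfP$ is found, go to the next step.
\item Compute $m_b$ at the poles of the coefficients of $\bfP$, using Lemma \ref{lem:discs}. If $\chi(\bfP)\leq0$, then $X$ is not polynomial. Otherwise return \eqref{eq:Q}.
\end{enumerate}

By Proposition \ref{prop:cylinder}, exactly one of the two events in Step 2 occurs, so the algorithm terminates. Its correctness follows from that proposition and the equivalences already shown. This completes the proof of Theorem \ref{thm:main}. When a cylinder is known in advance, only Step 3 is needed.

\section{Proper polynomial parametrizations}\label{sec:proper}
\noindent The parametrization \eqref{eq:Q} is improper as soon as there are two multiple points. This alone does not exclude a proper one, since a parametrization need not respect the curves $t=\text{constant}$. The next theorem, proved in Sections \ref{sec:local} and \ref{sec:global}, covers all parametrizations.

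\begin{theorem}\label{thm:proper}
Let $\bfP$ be a cylinder on $X$ with exactly $r$ multiple points.
\begin{itemize}
\item[(i)] If $r\leq1$, then $X$ has a proper polynomial parametrization.
\item[(ii)] If $r\geq3$, then $X$ has none.
\item[(iii)] If $r=2$ and neither multiple point is shallow, then $X$ has none.
\end{itemize}
\end{theorem}

In case (i) we have $\chi(\bfP)>0$, and Section \ref{sec:construction} applies with $\varphi(s)=s$. For the other two cases, suppose that $X$ has a proper polynomial parametrization. It identifies $\CC(t,w)$ with the function field of $\PP^2=\CC^2\cup L$, in such a way that the functions $P_i(t,w)$ have poles only along the line at infinity $L$.

\subsection{A local inequality}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $f\in\CC(t)[w]$ be monic of degree $d\geq1$. Let $C\subset\PP^2$ be an irreducible curve on which $t$ has the constant value $b\in\PP^1$, and put
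\[ m:=\ord_C\tau,\qquad \lambda(C):=1+\ord_C\Big(\frac{\ud\tau}{\tau}\wedge\ud w\Big)-\frac{\ord_Cf}{d}. \]
Then $\lambda(C)\geq0$. If $C\neq L$ and $b$ is multiple, then $m\geq2$ and $\lambda(C)\geq1/2$. If in addition $b$ is not shallow, then $\lambda(C)\geq1$.
\end{lemma}

\begin{proof}
Near a general point of $C$, choose analytic coordinates $(\sigma,\rho)$ with $\tau=\sigma^m$, and expand $w$ as a Laurent series $\sum_jc_j(\rho)\sigma^j$. Since $\ud\tau\wedge\ud w\neq0$, some $c_j$ is nonconstant. Let $k$ be the least such index, and set
\[ \xi:=\sum_{j<k}c_j\tau^{j/m}\in\PPP,\qquad\beta:=\frac km. \]
Then $\frac{\ud\tau}{\tau}\wedge\ud w=m\big(c_k'(\rho)\sigma^{k-1}+\cdots\big)\ud\sigma\wedge\ud\rho$ has order $k-1$ along $C$.

Regard $w$ as a Puiseux series in $\tau$ whose coefficients are functions of $\rho$, so that $\ord_C=m\cdot\ord$ on $\CC(t)[w]$. As $c_k$ is nonconstant,
\begin{equation}\label{eq:generic}
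\ord(w-\zeta)=\min\{\ord(\xi-\zeta),\beta\}\qquad\text{for every }\zeta\in\PPP.
\end{equation}
Summing over the roots $\zeta_1,\ldots,\zeta_d\in\PPP$ of $f$, we obtain
\begin{equation}\label{eq:lambda}
\lambda(C)=\frac md\sum_{j=1}^d\max\{\beta-\ord(\xi-\zeta_j),\,0\}\ \geq\ 0.
\end{equation}

Now let $C\neq L$, so that $\ord P_i(t,w)\geq0$ for all $i$. For $\xi'\in B(\xi,\beta)$ and $\zeta\in\PPP$, equation \eqref{eq:generic} gives $\ord(\xi'-\zeta)\geq\ord(w-\zeta)$. Factoring $P_i$ over $\PPP$, we get $\ord P_i(t,\xi')\geq0$. Thus $B(\xi,\beta)\subset\Sigma_b$.

Assume that $b$ is multiple. Then $\xi\notin\CC((\tau))$. Let $c\tau^e$ be the first nonzero term of $\xi$ with a nonintegral exponent, and let $p\geq 2$ be the denominator of $e$. Since $p$ divides $m$, we have $m\geq2$.

Every root $\zeta_j$ with $\ord(\xi-\zeta_j)>e$ has coefficient $c$ at $\tau^e$. The automorphisms of $\PPP$ over $\CC((\tau))$ permute the roots of $f$, and they multiply this coefficient by arbitrary $p$-th roots of unity. So there are at most $d/p$ such roots, counted with multiplicity. Each of the others contributes at least $\beta-e$ to the sum in \eqref{eq:lambda}. Hence
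\[ \lambda(C)\ \geq\ \Big(1-\frac1p\Big)(k-me)\ \geq\ \frac{k-me}2. \]
Here $k-me$ is a positive integer, so $\lambda(C)\geq1/2$. If $\lambda(C)<1$, then $k-me=1$. In that case $c\tau^e$ is the last term of $\xi$, and $\beta=e+1/m\leq e+1/p$. Then $\Sigma_b$ contains a disc of the form \eqref{eq:shallow}, and $b$ is shallow.
\end{proof}

\subsection{A form with too few poles}\label{sec:global}
\noindent If $t$ is nonconstant on an irreducible curve $C\subset\PP^2$, then $\ord_C$ is a place of $\CC(t)(w)$ over $\CC(t)$. It is thus given by a monic irreducible polynomial in $\CC(t)[w]$, or it is the place $w=\infty$. The second possibility forces $C=L$, because some $P_i$ has positive degree in $w$.

Choose a line $\ell\neq L$ on which $t$ is nonconstant. Let $f$ be its monic irreducible polynomial, and let $d$ be the degree of $f$ in $w$.

In case (ii), put $\gamma_b=2/3$ at three of the multiple points. In case (iii), put $\gamma_b=1$ at both multiple points. Put $\gamma_b=0$ elsewhere. In either case $\sum_b\gamma_b=2$, so there is a rational cubic differential $g(t)(\ud t)^{\otimes3}$ on $\PP^1$ with divisor $-\sum_b3\gamma_b[b]$. Consider
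\[ \Omega:=\frac{g(t)^d}{f(t,w)^3}\,(\ud t\wedge\ud w)^{\otimes3d},\qquad o(C):=\frac{\ord_C\Omega}{3d}. \]
Since $\Omega$ is a nonzero rational section of $3dK_{\PP^2}$,
\begin{equation}\label{eq:degree}
\sum_{C\subset\PP^2}o(C)\deg C=-3.
\end{equation}

Suppose first that $t$ has the constant value $b$ on $C$. Near $b$, the cubic differential is a unit times $\tau^{3(1-\gamma_b)}(\ud\tau/\tau)^{\otimes3}$. In the notation of Lemma \ref{lem:local},
\[ o(C)=\lambda(C)-1+m(1-\gamma_b)\ \geq\ -1. \]
If $C\neq L$, the lemma improves this to $o(C)\geq0$. Indeed, the lower bound is $m-1$ when $\gamma_b=0$, it is $\frac12-1+\frac23$ when $\gamma_b=2/3$, and it is $1-1$ when $\gamma_b=1$.

Suppose next that $C$ is given by a monic irreducible $h\in\CC(t)[w]$. At a general point of $C$ the functions $t,h$ are local coordinates, and $\partial h/\partial w$ is a unit. So $\ud t\wedge\ud w$ has order zero along $C$. Hence $o(\ell)=-1/d$, and $o(C)=0$ for $C\neq\ell$.

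Finally, if $C=L$ is the place $w=\infty$, then $\ud t\wedge\ud w$ has order $-2$ and $f$ has order $-d$. Hence $o(L)=-1$.

In every case $o(L)\geq-1$ and $o(\ell)\geq-1$, while $o(C)\geq0$ for all other curves. The sum in \eqref{eq:degree} is therefore at least $-2$. This contradiction proves Theorem \ref{thm:proper}.

\subsection{Adding a variable}\label{sec:stable}
\noindent The obstruction of Theorem \ref{thm:proper} can disappear after multiplication by a line. The construction below is modeled on Danielewski's counterexample to cancellation \cite{Danielewski}.

\begin{theorem}\label{thm:stable}
Let $F=(w^2-t)(w^3-t^2)$, and let $X\subset\CC^4$ be the surface parametrized by
\[ \bfP=\Big(\frac F{t^4},\ \frac F{t^3},\ \frac F{t^2},\ \frac{wF}{t^3}\Big). \]
There is a birational polynomial map $\CC^3\to X\times\CC$, but there is no birational polynomial map $\CC^2\to X$.
\end{theorem}

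\begin{proof}
Since $t=P_2/P_1$ and $w=P_4/P_2$, the map $\bfP$ is a cylinder. Only $0$ and $\infty$ can be multiple points. We show that both are multiple and that neither is shallow.

Every $\xi\in\Sigma_0$ satisfies $\ord F(t,\xi)\geq4$. If $\alpha=\ord\xi$ is different from $1/2$ and $2/3$, then $\ord F=\min\{2\alpha,1\}+\min\{3\alpha,2\}\leq3$. So $0$ is multiple, and the center $\xi_1$ of a disc \eqref{eq:shallow} in $\Sigma_0$ would have order $e\in\{1/2,2/3\}$. Such a disc contains $\xi_1+\theta t$ for all $\theta\in\CC$. For general $\theta$, this series gives $\ord F\leq\frac32+\frac32$ if $e=1/2$, and $\ord F\leq1+\frac73$ if $e=2/3$. Both bounds are less than $4$, so $0$ is not shallow.

At $\infty$ write $\deg=-\ord$. Every $\xi\in\Sigma_\infty$ satisfies $\deg F(t,\xi)\leq2$. If $\alpha=\deg\xi$ is different from $1/2$ and $2/3$, then $\deg F=\max\{2\alpha,1\}+\max\{3\alpha,2\}\geq3$. So $\infty$ is multiple. A disc \eqref{eq:shallow} in $\Sigma_\infty$ would contain all series $\xi_1+\theta$ with $\deg\xi_1=1/2$, or all series $\xi_1+\theta t^{1/3}$ with $\deg\xi_1=2/3$. For general $\theta$ these give $\deg F\geq\frac12+2$ and $\deg F\geq\frac43+\frac53$, respectively. So $\infty$ is not shallow, and the second claim follows from Theorem \ref{thm:proper}(iii).

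For the first claim, let $s,v,z$ be coordinates on $\CC^3$, and put
\begin{equation}\label{eq:substitution}
y=1+sv,\qquad h=y^2-s,\qquad t=\frac{h^2}{s^3},\qquad w_0=\frac{hy}{s^2}.
\end{equation}
Then $w_0^2-t=h^3/s^4$, whence
\begin{equation}\label{eq:inverse}
s=\frac{(w_0^2-t)^2}{t^3},\qquad y=\frac{w_0(w_0^2-t)}{t^2}.
\end{equation}
In particular $\CC(t,w_0)=\CC(s,v)$.

Modulo $h$ we have $y^2\equiv s$, and $y$ is a unit because $y(1-vy)\equiv1$. Modulo $s$ we have $h\equiv1$. By Hensel's lemma and the Chinese Remainder Theorem, there is a $W_0\in\CC[s,v]$ with
\[ W_0\equiv y\pmod h,\qquad W_0^2\equiv s\pmod{h^3},\qquad W_0^3\equiv h\pmod{s^4}. \]
Set $W=W_0+h^3s^4z$ and $w=hW/s^2$. The polynomial $G=(W^2-s)(W^3-h)$ is divisible by $h^3s^4$, and $F(t,w)=h^5G/s^{10}$. Therefore
\[ \bfP(t,w)=\Big(\frac{s^2G}{h^3},\ \frac G{hs},\ \frac{hG}{s^4},\ \frac{WG}{s^3}\Big),\qquad z':=\frac{w-w_0}t=\frac{s(W-y)}h \]
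are polynomial in $s,v,z$. From $\bfP(t,w)$ and $z'$ one recovers rationally $t$ and $w$, then $w_0$, then $s$ and $v$, and finally $z$. Hence $(\bfP(t,w),z')$ is a birational polynomial map $\CC^3\to X\times\CC$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{An example: ruled surfaces}
\noindent Suppose that $X$ has a proper parametrization $\mathbf A(t)+w\mathbf B(t)$. The roots of its components lie in $\CC(t)$, so each $\Sigma_b$ is empty or a disc centered in $\CC((\tau))$. Thus $m_b\in\{1,\infty\}$. The surface is polynomial if and only if $\Sigma_b$ is empty for at most one $b$, and then it has a proper polynomial parametrization.

\subsection{An example: a quintic with indices two and three}
\noindent The surface $x^3z=(y^2-x)(y^3-x)$ has a cylinder with $t=x$ and $w=y$. Here $\Sigma_\infty$ is empty, and $\Sigma_0$ is the union of the discs
\[ B\big(\pm t^{1/2},\tfrac32\big),\qquad B\big(\varepsilon t^{1/3},\tfrac53\big),\quad\varepsilon^3=1. \]
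Hence $\chi=1/2$ and the surface is polynomial. The two kinds of discs lead to the parametrizations
\begin{align*}
&\Big(s^2,\ s+s^3v,\ v(2+s^2v)\big(s(1+s^2v)^3-1\big)\Big),\\
&\Big(s^3,\ s+s^5v,\ v(3+3s^4v+s^8v^2)\big((1+s^4v)^2-s\big)\Big),
\end{align*}
of indices two and three. Since $\frac32>\frac12+\frac12$ and $\frac53>\frac13+\frac13$, the point $0$ is not shallow. By Theorem \ref{thm:proper}(iii), there is no polynomial parametrization of index one.

\subsection{An example: three multiple points}
\noindent For integers $k_1,k_2,k_3\geq2$, consider the surface in $\CC^4$ parametrized by
\[ P_i=\frac{w^{k_i}-(t-i)}{(t-i)^2},\quad i=1,2,3,\qquad P_4=w. \]
Over $\CC(w)$, the functions $P_1,P_2$ have degree two in $t$ and different critical points, so together they generate $\CC(t,w)$. Thus $\bfP$ is a cylinder. The set $\Sigma_i$ contains $\tau^{1/k_i}$, and all its elements have order $1/k_i$. Hence $m_i=k_i$, and there are no other multiple points. The surface is polynomial if and only if $1/k_1+1/k_2+1/k_3>1$, and it never has a proper polynomial parametrization.

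\subsection{An example: a shallow point}
\noindent The hypothesis in Theorem \ref{thm:proper}(iii) cannot be dropped. Take
\[ P_1=\frac{(w^2-t)^2}{t^3},\qquad P_2=\frac{w(w^2-t)}{t^2},\qquad P_3=t(P_2-1)^3. \]
By \eqref{eq:substitution} and \eqref{eq:inverse} with $w=w_0$, this is a cylinder on a surface that has the proper polynomial parametrization $(s,\ 1+sv,\ h^2v^3)$. Yet $0$ and $\infty$ are both multiple. A Laurent series $\xi$ at $0$ has $\ord(\xi^2-t)\leq1$, so $P_1$ has a pole along it. For a Laurent series at $\infty$, finiteness of $P_1$ forces $\deg\xi\leq0$; then $P_2$ vanishes and $P_3$ has a pole.

\section{Conclusion}\label{sec:conclusion}
\noindent We have characterized the complex surfaces that admit a polynomial parametrization, and given an algorithm that recognizes them and computes one. We make no claim about its running time, since Step 2 is an exhaustive search. The same data decide the existence of a proper polynomial parametrization, unless the cylinder has exactly two multiple points and at least one of them is shallow. That case remains open, as do the corresponding questions over the real numbers.

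\end{document}
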